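\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Fut}{\mathrm{Fut}}
\newcommand{\Aut}{\mathrm{Aut}}

\title[Bergman iteration for all time]{Bergman iteration and second-order convergence towards K\"ahler-Ricci flow for all time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Bergman iteration at level $k$ is known to approximate the K\"ahler-Ricci flow smoothly on bounded time intervals, with error $O(k^{-1})$. We prove that, with the right time step, the error has the optimal order $O(k^{-2})$, uniformly for all time. This holds on Calabi-Yau and canonically polarized manifolds and, after a correction by automorphisms, on every Fano manifold with a K\"ahler-Ricci soliton. On a K\"ahler-Einstein Fano manifold the correction can be dropped exactly when the quantized Futaki invariants vanish. This settles a problem of Takahashi, whose expected answer fails in general. The main tool is a smoothing estimate which is uniform in $k$. It also gives smooth convergence from arbitrary continuous initial weights.
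\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
Let $L$ be an ample line bundle on a compact connected complex manifold $X$ of dimension $n$. We write hermitian metrics on $L$ as $e^{-\phi}$ and call $\phi$ a weight. Let $\cH$ be the set of smooth weights with $\omega_\phi:=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\phi>0$, and put $\MA(\phi):=\omega_\phi^n/L^n$. We attach a volume form $\mu(\phi)$ to each weight in one of three ways, indexed by a sign $\sigma$.

\smallskip
\noindent{\it The Calabi-Yau setting} $({\bf S}_0)$. Here $\sigma=0$, there is a nowhere vanishing holomorphic $n$-form $\Omega$, and $\mu$ is the probability measure proportional to $\Omega\wedge\bar\Omega$.

\smallskip
\noindent{\it The (anti-) canonical setting} $({\bf S}_\pm)$. Here $\sigma=\pm1$, $L=\sigma K_X$ and $\mu(\phi)=e^{\sigma\phi}$.

\smallskip
For every $\phi_0\in\cH$, the {\it K\"ahler-Ricci flow}
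\begin{equation}\label{krf}
\frac{\partial\phi_t}{\partial t}=h(\phi_t),\qquad h(\phi):=\log\frac{\MA(\phi)}{\mu(\phi)},
\end{equation}
has a solution $\phi_t=\cF_t\phi_0$ for all $t\ge0$. In $({\bf S}_0)$ and $({\bf S}_+)$ the metrics $\omega_t:=\omega_{\phi_t}$ converge smoothly to the K\"ahler-Einstein metric \cite{Cao85}. In $({\bf S}_-)$, if $X$ carries a K\"ahler-Ricci soliton, then for every initial metric $\omega_t$ converges to it modulo $\Aut(X)$ (\cite[Section 4]{DS20}, which extends \cite{TZ07,TZZZ13}).

A continuous weight $\phi$ defines the norm $\|s\|_\phi^2=\int_X|s|^2e^{-k\phi}\mu(\phi)$ on $H^0(X,kL)$. Given an orthonormal basis $s_1,\dots,s_{N_k}$, we set
\[
\cT_k\phi:=\frac1k\log\Big(\frac1{N_k}\sum_i|s_i|^2\Big).
\]
The {\it Bergman iteration} is the sequence $\phi_k^{(m)}:=\cT_k^m\phi_0$, and $\omega_k^{(m)}$ denotes its curvature. Donaldson \cite{Don09} suggested that it discretizes \eqref{krf}. Berman \cite{Ber13} proved that $\phi_k^{(m)}\to\phi_t$ uniformly when $m/k\to t<\infty$. Takahashi \cite{Tak16} then proved that $\|\omega_k^{(m)}-\omega_{m/k}\|_{C^l}=O(k^{-1})$ for every $l$, as long as $m/k$ is bounded.

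The range $m/k\to\infty$ is left open in \cite[Section 1.2]{Tak16}. The expectation stated there is that, if the flow converges smoothly to a K\"ahler-Einstein weight, then $\omega_k^{(m)}$ converges smoothly to the same metric whenever $m/k\to\infty$ with polynomial growth in $k$.

\subsection{The main result}
We let one step of the iteration last for the time
\[
\tau_k:=\frac1{k-\sigma/2}.
\]

\begin{theorem}\label{main}
Consider any of the settings $({\bf S}_0)$, $({\bf S}_\pm)$. In $({\bf S}_-)$, assume that $X$ admits a K\"ahler-Ricci soliton. For every $\phi_0\in\cH$ there are real holomorphic vector fields $\xi$ and $\xi_k=\xi+O(k^{-2})$, and constants $k_0$ and $C_l$, such that $\exp(-t\xi)^*\omega_t$ converges smoothly to a K\"ahler metric $\omega_*$ as $t\to\infty$, and
\begin{equation}\label{mainest}
\big\|\exp(-t\xi_k)^*\omega_k^{(m)}-\exp(-t\xi)^*\omega_t\big\|_{C^l}\le C_l\,k^{-2},\qquad t=m\tau_k,
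\end{equation}
for all $l\ge0$, all $k\ge k_0$ and all $m\ge0$. If $X$ admits a K\"ahler-Einstein metric, then $\xi=0$. In $({\bf S}_0)$ and $({\bf S}_+)$, and whenever $\Aut(X)$ is discrete, we have $\xi=\xi_k=0$, so that
\begin{equation}\label{plain}
\sup_{m\ge0}\big\|\omega_k^{(m)}-\omega_{m\tau_k}\big\|_{C^l}\le C_l\,k^{-2}.
\end{equation}
\end{theorem}

The exponent $2$ is optimal. The soliton hypothesis cannot be removed, since without it the iterates do not even satisfy uniform smooth bounds modulo automorphisms. Both facts are proved in Section \ref{sharp}. On bounded time intervals the rate $k^{-2}$ holds on every Fano manifold (Proposition \ref{kick}).

We next determine when \eqref{plain} holds on a K\"ahler-Einstein Fano manifold. The {\it quantized Futaki invariant} $\Fut_k(\zeta)$ is the trace of the natural action of a holomorphic vector field $\zeta$ on $H^0(X,-kK_X)$. It is a polynomial in $k$, by the equivariant Riemann-Roch formula.

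\begin{theorem}\label{drift}
Let $X$ be a K\"ahler-Einstein Fano manifold, let $\phi_0\in\cH$, and let $\omega_*=\lim_{t\to\infty}\omega_t$.
\begin{enumerate}
\item If $\Fut_k=0$ for all $k$, then \eqref{plain} holds. In particular $\omega_k^{(m)}\to\omega_*$ smoothly whenever $k\to\infty$ and $m/k\to\infty$.
\item Otherwise, write the degree of $k\mapsto\Fut_k$ as $n+1-p$. Then $p\ge2$, and $k^p\xi_k$ tends to a vector field $v\ne0$. Suppose that $k\to\infty$, $m/k\to\infty$ and $m/k^{p+1}\to s\in[0,\infty]$. If $s<\infty$, then $\omega_k^{(m)}\to\exp(sv)^*\omega_*$ smoothly, and this limit equals $\omega_*$ only for $s=0$. If $s=\infty$, then $\|\omega_k^{(m)}\|_{C^0}\to\infty$.
\end{enumerate}
The second case occurs, with $p=2$, on a toric Fano manifold of dimension seven.
\end{theorem}

Thus the expectation of \cite{Tak16} is true, with no growth restriction, except in case (2), where it fails for every initial weight. In the example, the iteration started at a K\"ahler-Einstein metric converges to a different one for $m=k^3$ and diverges for $m=k^4$.

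Finally, the initial weight need be neither smooth nor positively curved. If $\phi_0$ is continuous, then so is the largest plurisubharmonic weight $P\phi_0\le\phi_0$, and $P\phi_0$ is a uniform limit of elements of $\cH$ (see \cite{BB10}). Their flows converge uniformly on bounded time intervals to a flow $\phi_t$, which is a smooth solution of \eqref{krf} in $\cH$ for $t>0$ \cite{SoT17,GZ17}.

\begin{theorem}\label{rough}
Let $(X,L)$ be as in Theorem \ref{main}. Let $\phi_0$ be any continuous weight and $\phi_t$ the flow starting at $P\phi_0$. Then, for vector fields $\xi$, $\xi_k$ as in Theorem \ref{main} and every $t_0>0$, the left side of \eqref{mainest} tends to $0$ as $k\to\infty$, uniformly in $m\ge t_0k$.
\end{theorem}

The order $k^{-2}$ comes from the second coefficient of the Bergman function, which agrees with the second time derivative of the flow. The main analytic step is Theorem \ref{smooth}: an orbit which is uniformly close to a smooth flow becomes close to it in every $C^l$, with constants independent of $k$. This allows us to treat the long time behavior by a contraction argument in the sup norm, without loss of derivatives.

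\subsection{Relation with other results}
Berman \cite{Ber13} also considered $m/k\to\infty$ and obtained convergence at the level of currents. In the Fano case he assumed that $X$ is K\"ahler-Einstein without holomorphic vector fields. A continuous-time version of the iteration is studied in \cite{His24}. For fixed $k$, the asymptotic rate of convergence to a balanced metric is computed in \cite{IKPS20,Ioo20}.

The fixed points of $\cT_k$ modulo automorphisms are the quantized solitons of Berman and Witt Nystr\"om \cite{BWN14}. Takahashi \cite{Tak15} allowed their vector fields to depend on $k$, and Ioos \cite{Ioo21} proved that they exist and converge smoothly to a given soliton with error $O(k^{-1})$. Up to normalization, our $\xi_k$ are these vector fields. The identity \eqref{weights} which characterizes them comes from those papers, although we reprove what we need. The seven-dimensional example is due to Nill and Paffenholz \cite{NP11}. Ono, Sano and Yotsutani \cite{OSY12} showed that its higher Futaki invariants do not vanish, and Saito and Takahashi \cite{ST19} deduced that it has no anticanonically balanced metrics of high level.

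As for methods, the correction terms in Proposition \ref{kick} follow \cite{Don01,Fin10,Tak16}, and the monotonicity \eqref{mono} is Berman's. Theorem \ref{smooth} is modeled on Savin's small perturbation theorem \cite{Sav07,Wan13}. The counting of contact cubes in Lemma \ref{abp} adapts the nonlocal Alexandrov-Bakelman-Pucci estimate of Caffarelli and Silvestre \cite{CS09}, and Lemma \ref{clt} uses Lindeberg's replacement method.

\section{Estimates}
In this section no soliton is assumed to exist. We fix a reference K\"ahler metric, write $\|\cdot\|$ for the sup norm and $|E|$ for the volume of a set, and put
\[
\cT=\cT_k,\quad \tau=\tau_k,\quad k'=k-\sigma,\quad a=k'/k,\quad \Delta_\phi f=\phi^{i\bar j}f_{i\bar j}.
\]
An {\it orbit} is a sequence of weights with $\chi_{j+1}=\cT\chi_j$. A subset of $\cH$ is {\it bounded} if it is bounded in every $C^l$ and its curvature forms have a uniform positive lower bound. Constants may depend on the bounded sets and the bounded time interval under consideration, but not on $k$, which is always large. On a bounded set, interpolation gives $\|\phi-\psi\|_{C^l}\le C_l\|\phi-\psi\|^{1/2}$. By compactness, the flows starting in a bounded set remain in a bounded set for $0\le t\le T$.

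Let $\Pi_\phi$ be the reproducing kernel of $\|\cdot\|_\phi$. Then
\[
N_ke^{k\cT\phi(x)}=\Pi_\phi(x,x)=\sup_s\frac{|s(x)|^2}{\|s\|_\phi^2}.
\]
Replacing $\phi$ by $\phi+u$ multiplies the integrand of $\|s\|^2_\phi$ by $e^{-k'u}$. Hence
\begin{equation}\label{mono}
a\min u\le\cT(\phi+u)-\cT\phi\le a\max u.
\end{equation}
For each fixed $k$, the map $\cT$ sends a uniformly bounded family of continuous weights to a bounded set, because the corresponding hermitian norms form a relatively compact family. In proving a $C^l$-estimate below, we may therefore take $k$ large depending on $l$.

\subsection{Higher order approximation}
\begin{proposition}\label{expand}
There are smooth nonlinear differential operators $F_i$ such that, for every $r\ge2$ and with $h=h(\phi)$,
\[
\cT\phi=\phi+\tau h+\frac{\tau^2}2(\Delta_\phi-\sigma)h+\sum_{i=3}^r\tau^iF_i(\phi)+O(\tau^{r+1})
\]
in every $C^l$, uniformly for $\phi$ in a bounded set.
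\end{proposition}
\begin{proof}
We use the Bergman kernel expansion for $kL$ twisted by the trivial line bundle with the metric $e^{-h}$ (\cite{DLM06}, \cite[Section 4.1]{MM07}). It holds to all orders in every $C^l$, uniformly on bounded sets, and its coefficients are local. It reads
\[
e^{k(\cT\phi-\phi)}=e^h\Big(1+k^{-1}\big(\tfrac12(S-\bar S)+\Delta_\phi h\big)+\cdots\Big),
\]
where $S=-\Delta_\phi\log\det(\phi_{i\bar j})$ and $\bar S$ is its average. (The sign of $\Delta_\phi h$ can be checked by noting that multiplying $\mu$ by $e^{-f}$ has the same effect on the norm as replacing $k\phi$ by $k\phi+f$.) In each of our settings, $\log\det(\phi_{i\bar j})-h-\sigma\phi$ is pluriharmonic. Thus $S-\bar S=-\Delta_\phi h$, and
\[
\cT\phi=\phi+k^{-1}h+\tfrac12k^{-2}\Delta_\phi h+\cdots.
\]
It remains to substitute $k^{-1}=\tau-\sigma\tau^2/2+\cdots$.
\end{proof}

\begin{lemma}\label{inverse}
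If $\phi$ lies in a bounded set and $u$ is continuous with $\|u\|\le k^{-2n-l-2}$, then $\|\cT(\phi+u)-\cT\phi\|_{C^l}\le C_lk^{2n+l+1}\|u\|$.
\end{lemma}
\begin{proof}
Let $(s_i)$ be orthonormal for $\phi$. Its Gram matrix for $\phi+u$ differs from the identity by $O(k\|u\|)$ in operator norm. Therefore
\[
e^{k(\cT(\phi+u)-\cT\phi)}=1+\frac{\sum_{i,j}E_{ij}s_i\bar s_je^{-k\phi}}{N_ke^{k(\cT\phi-\phi)}},\qquad |E_{ij}|\le Ck\|u\|.
\]
The function $e^{k(\cT\phi-\phi)}$ and its reciprocal are bounded in $C^l$. Since $|s_i|^2e^{-k\phi}\le CN_k$, Cauchy's estimates on balls of radius $1/k$ give $\|s_i\bar s_je^{-k\phi}\|_{C^l}\le C_lN_kk^l$. We sum the $O(k^{2n})$ terms and take the logarithm.
\end{proof}

We need the finite time approximation for orbits which are modified along the way by small smooth functions.

\begin{proposition}\label{kick}
Let $\cK\subset\cH$ and $\mathcal P\subset C^\infty(X)$ be bounded, and let $T>0$.
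\begin{enumerate}
\item There are $\varepsilon>0$ and a bounded set which, for large $k$, contains every sequence $(\chi_j)_{j\tau\le T}$ satisfying
\[
\chi_0\in\cK,\quad \chi_{j+1}=\cT\chi_j+\alpha_jp_j,\quad p_j\in\mathcal P,\quad \alpha_j\ge0,\quad\sum\alpha_j\le\varepsilon.
\]
\item For $\phi\in\cK$ and $t=m\tau\le T$, we have
\[
\cT^m\phi=\cF_t\phi+\tau^2\eta_2(t;\phi)+O(k^{-3})
\]
in every $C^l$. Here $\eta_2$ is bounded in every $C^l$, and $\|\eta_2(t;\phi)-\eta_2(t;\psi)\|\le C\|\phi-\psi\|^{1/2}$ for $\phi,\psi\in\cK$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $f(t)$ start at $\chi_0$, solve \eqref{krf} on each interval $[j\tau,(j+1)\tau)$, and jump by $\alpha_jp_j$ at time $(j+1)\tau$. Put $\phi_t=\cF_t\chi_0$. Between the jumps, $w=f-\phi_t$ solves
\[
\partial_tw=\log(\omega_{\phi_t+w}^n/\omega_{\phi_t}^n)-\sigma w.
\]
While $\|w\|_{C^3}$ is below a fixed small constant, we differentiate $s$ times and use Moser's product inequalities to get
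\[
\tfrac d{dt}\|w\|_{H^s}^2\le-c\|w\|_{H^{s+1}}^2+C_s\|w\|_{H^{s+1}}\|w\|_{H^s}\le C_s'\|w\|_{H^s}^2.
\]
Including the jumps, this gives $\|w\|_{H^s}\le C_s\sum\alpha_j$ for every $s$. The case $s=n+4$ shows that the smallness in $C^3$ persists if $\varepsilon$ is small. So $f$ remains in a bounded set.

Put $\tilde f=f+\sum_{i=2}^r\tau^i\eta_i$. On one interval $[t,t+\tau)$, expand $\tilde f(t+\tau-0)-\cT\tilde f(t)$ in powers of $\tau$, using Taylor's formula and Proposition \ref{expand}. The coefficients of $\tau$ and $\tau^2$ vanish, because $\partial_tf=h$ and $\partial_t^2f=(\Delta_f-\sigma)h$. For $2\le i\le r$, the coefficient of $\tau^{i+1}$ vanishes if
\begin{equation}\label{corr}
\partial_t\eta_i=(\Delta_f-\sigma)\eta_i+R_i,\qquad\eta_i(0)=0.
\end{equation}
Here $R_i$ is a smooth function of finitely many space derivatives of $f,\eta_2,\dots,\eta_{i-1}$, the time derivatives having been eliminated by the preceding equations. We solve \eqref{corr} successively, with $\eta_i$ continuous in time. The solutions are bounded in every $C^l$, and so are their time derivatives on each interval. Thus $\tilde\chi_j=\tilde f(j\tau)$ satisfies
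\[
\tilde\chi_{j+1}=\cT\tilde\chi_j+\alpha_jp_j+O(k^{-r-2})
\]
in every $C^l$. There are $O(k)$ steps, so \eqref{mono} gives $\|\chi_j-\tilde\chi_j\|\le Ck^{-r-1}$. For large $r$, Lemma \ref{inverse} then gives $\|\chi_{j+1}-\tilde\chi_{j+1}\|_{C^l}\le Ck^{2n+l-r}$. This proves (1) and the expansion in (2). The last assertion follows from the maximum principle for \eqref{corr}, since $\|\cF_t\phi-\cF_t\psi\|_{C^l}\le C_l\|\phi-\psi\|^{1/2}$.
\end{proof}

\subsection{Comparison with the heat equation}
We associate two averaging operators to a weight $\phi$ in a bounded set. The first is the {\it Berezin transform} $B_\phi f(x)=\int f\,db_x$, where $b_x$ is the probability measure
\[
b_x=\Pi_\phi(x,x)^{-1}|\Pi_\phi(\cdot,x)|^2e^{-k\phi}\mu(\phi).
\]
For the second, choose holomorphic coordinates centered at $x$ and a frame of $L$, with uniform bounds, in which $\phi=|z|^2+O(|z|^4)$. Let $\gamma_x$ be the probability measure on the ball $|z|\le k^{-1/2}\log k$ with density proportional to $e^{-k|z|^2}$, and put $\Gamma_\phi f(x)=\int f\,d\gamma_x$. We apply $\Gamma_\phi$ only to continuous functions, and need no regularity of $\gamma_x$ in $x$.

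\begin{lemma}\label{step}
Let $\phi$ lie in a bounded set, and let $u$ be any continuous function.
\begin{enumerate}
\item $-\frac1k\log B_\phi e^{-k'u}\le\cT(\phi+u)-\cT\phi\le\frac1k\log B_\phi e^{k'u}$. In particular, the differential of $\cT$ at $\phi$ is $aB_\phi$.
\item $\cT(\phi+u)-\cT\phi\le a\Gamma_\phi u+Ck^{-2}$, with $C$ independent of $u$.
\item The total variation of $b_x-\gamma_x$ is at most $Ck^{-1/5}$.
\item For $A=B_\phi$ and $A=\Gamma_\phi$, we have $\|Af-f-\tau\Delta_\phi f\|\le Ck^{-3/2}\|f\|_{C^3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For the lower bound, use $s=\Pi_\phi(\cdot,x)$ in the supremum defining $\Pi_{\phi+u}(x,x)$. For the upper bound, the reproducing formula and the Cauchy-Schwarz inequality give $|s(x)|^2\le\|s\|^2_{\phi+u}\,\Pi_\phi(x,x)\,B_\phi e^{k'u}(x)$.

(2) Let $e^g$ be the Lebesgue density of $\mu(\phi)$ in the chosen coordinates. The Bergman expansion gives $\Pi_\phi(x,x)=(k/\pi)^ne^{-g(0)}(1+O(k^{-1}))$. On the support of $\gamma_x$ we therefore have
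\begin{gather*}
\Pi_\phi(x,x)e^{-k\phi}\mu(\phi)=e^{\varrho}\gamma_x,\\
\varrho=g-g(0)+O(k|z|^4+k^{-1}).
\end{gather*}
In particular $\int\varrho\,d\gamma_x=O(k^{-1})$ and $\sup|\varrho|=O(k^{-1/2}\log k)$. By Jensen's inequality, and the sub-mean value inequality for the radial measure $\gamma_x$,
\begin{align*}
\log\big(\Pi_\phi(x,x)\|s\|^2_{\phi+u}\big)&\ge\int(\log|s|^2-k'u+\varrho)\,d\gamma_x\\
&\ge\log|s(x)|^2-k'\Gamma_\phi u(x)-Ck^{-1}.
\end{align*}
Now take the supremum over $s$.

(3) The holomorphic function $F=\Pi_\phi(\cdot,x)/\Pi_\phi(x,x)$ satisfies $\int F\,d\gamma_x=F(x)=1$, and $b_x=|F|^2e^\varrho\gamma_x$ on the support of $\gamma_x$. Hence
\[
\int|F-1|^2d\gamma_x=\int|F|^2d\gamma_x-1\le Ck^{-1/2}\log k.
\]
This gives (3), as both measures have mass one.

(4) For $\Gamma_\phi$ this is Taylor's formula. For $B_\phi$, first let $f$ range over a bounded subset of $C^\infty(X)$. By (1) with $u=k^{-4}f$ and Proposition \ref{expand} with $r=7$,
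\[
aB_\phi f=k^4\big(\cT(\phi+u)-\cT\phi\big)+O(k^{-3})=f+\tau(\Delta_\phi-\sigma)f+O(k^{-2}).
\]
So $B_\phi f=f+\tau\Delta_\phi f+O(k^{-2})$. Taking $f$ equal to $|z|^4$ near $x$ and positive elsewhere, we see that the fourth moment of $b_x$ about $x$ is $O(k^{-2})$. Its third absolute moment is thus $O(k^{-3/2})$. For general $f$, we apply the smooth case to its cut-off Taylor polynomial of degree two, and the moment bound to the remainder.
\end{proof}

Let $\chi_0,\dots,\chi_m$ be an orbit in a bounded set, with $m\tau\le T$. Let $\chi(t)$ be the piecewise affine path with $\chi(j\tau)=\chi_j$. Its time derivative is bounded in every $C^l$ by Proposition \ref{expand}. Let $Q_{s,t}$ be the solution operator of $\partial_tf=\Delta_{\chi(t)}f$ from time $s$ to time $t$. We use three classical facts. The first two come from the parametrix construction \cite[Chapters 1 and 9]{Fri64}, and the third is Aronson's bound \cite{Aro67}.
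\begin{itemize}
\item[(H1)] $\|Q_{s,t}f\|_{C^l}\le C_l(t-s)^{-l/2}\|f\|$.
\item[(H2)] The kernel of $Q_{j\tau,(j+1)\tau}$ at $x$ is within $Ck^{-1/2}$, in total variation, of the Gaussian $\gamma_x$ associated to $\chi_j$.
\item[(H3)] The kernel of $Q_{s,t}$ is at least $c(t-s)^{-n}\exp(-Cd(x,y)^2/(t-s))$.
\end{itemize}

\begin{lemma}\label{clt}
Let $A_j=B_{\chi_j}$ or $A_j=\Gamma_{\chi_j}$. For a continuous function $f$, put $f_j=Q_{0,j\tau}f$. Then
\[
\sum_{j<m}\|A_jf_j-f_{j+1}\|\le Ck^{-1/15}\|f\|.
\]
\end{lemma}
\begin{proof}
Each term is at most $Ck^{-1/5}\|f\|$, by (H2) and Lemma \ref{step} (3). For $j\ge1$, (H1) gives $\|f_{j+1}-f_j-\tau\Delta_{\chi_j}f_j\|\le Cj^{-2}\|f\|$ and $\|f_j\|_{C^3}\le C(k/j)^{3/2}\|f\|$. By Lemma \ref{step} (4), the $j$-th term is therefore also at most $Cj^{-3/2}\|f\|$. We use the first bound for $j\le k^{2/15}$ and the second for the remaining $j$.
\end{proof}

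\subsection{Decay of the oscillation}
Fix a bounded set $\cK$, and let $r_0>0$ be small depending on $\cK$. In this subsection
\[
k^{-1/4}\le r\le r_0,\qquad0<\delta\le r^3,\qquad m=\lceil kr^2\rceil.
\]
We consider an orbit $\chi_0,\dots,\chi_m$ in $\cK$, and a second orbit $\chi_j+u_j$ where $u_0$ is continuous and $0\le u_0\le\delta$. By \eqref{mono},
\[
0\le u_j\le\bar\delta:=(1+Cr^2)\delta\qquad(j\le m).
\]
We first show that $u_m$ can be small at a point only if the earlier $u_j$ were small on sets of definite measure.

\begin{lemma}\label{abp}
Suppose that $u_m(x_0)\le\delta/4$. Let $E_j$ be the set of points within distance $3r$ of $x_0$ at which $u_j\le3\delta/4$. Then $\sum_{j<m}|E_j|\ge c\,mr^{2n}$, where $c>0$ depends only on $\cK$.
\end{lemma}
\begin{proof}
We use geodesic normal coordinates $z$ at $x_0$. For $|y|\le r/2$, choose functions $q_y$, uniformly bounded in $C^\infty(X)$, which equal $|z-y|^2$ on a coordinate ball of fixed size and exceed a fixed positive constant outside it. Put $\eta=\delta/(4r^2)\le r_0$ and
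\[
W_j(y)=\min\Big\{0,\ \min_{i\le j}\min_X\Big(u_i-\frac{i\delta}{2m}+\eta q_y\Big)\Big\}.
\]
Then $0=W_0\ge W_1\ge\dots\ge W_m\ge-\delta/2$. Evaluation at $x_0$ gives $W_m\le-\delta/8$.

Let $Y_j=\{y:W_{j+1}(y)<W_j(y)\}$. For $y\in Y_j$, the minimum $W_{j+1}(y)$ is attained for $i=j+1$ at some point $x=x(y)$. There $\eta q_y(x)\le\delta/2$, so $|x|\le2r$. Write
\[
u_j=f+w_y,\qquad f=\frac{j\delta}{2m}+W_j(y)-\eta q_y.
\]
Then $w_y\ge0$ and $\|f\|_{C^l}\le C_l\eta$. The segment from $\chi_j$ to $\chi_j+f$ lies in a fixed bounded set. Integrating the differential of $\cT$ along it and using Lemma \ref{step} (4), we get $\cT(\chi_j+f)\ge\chi_{j+1}+f-C\eta/k$. With $B=B_{\chi_j+f}$, Lemma \ref{step} (1) now gives
\[
u_{j+1}(x)-f(x)\ge-\frac{C\eta}k-\frac1k\log Be^{-k'w_y}(x).
\]
The left side equals $W_{j+1}(y)-W_j(y)+\delta/(2m)$. Since $\delta/(2m)\le2\eta/k$ and $-\log b\ge1-b$, we obtain
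\begin{equation}\label{contact}
k\big(W_j(y)-W_{j+1}(y)\big)+B(1-e^{-k'w_y})(x)\le C_1\eta.
\end{equation}
Both terms on the left are nonnegative.

Divide the chart into cubes of side $k^{-1/2}$, and let $D$ be the cube containing $x$. If $M\eta\le1$, then \eqref{contact} gives $b_x\{k'w_y>M\eta\}\le2C_1/M$. The density of $\gamma_x$ on $D$ is at least $ck^n$. We fix $M$ large and then $r_0$ small, which also makes $k$ large. Lemma \ref{step} (3) then shows that
\[
0\le w_y\le M\eta/k'\quad\text{on at least three quarters of }D.
\]
This has two consequences. First, $u_j\le\delta/2+M\eta/k'\le3\delta/4$ on that part of $D$, because $kr^2\ge k^{1/2}$. So $|E_j\cap D|\ge ck^{-n}$. Second, suppose that $y'\in Y_j$ also has $x(y')\in D$. The function $w_y-w_{y'}$ is affine with slope $2\eta|y-y'|$, and its absolute value is at most $M\eta/k'$ on half of $D$. Hence $|y-y'|\le Ck^{-1/2}$.

The points $y\in Y_j$ with $x(y)\in D$ therefore lie in a ball of volume $Ck^{-n}\le C'|E_j\cap D|$. Summing over the cubes gives $|Y_j|\le C|E_j|$. Using the first term of \eqref{contact}, we conclude that
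\[
c\delta r^{2n}\le\sum_{j<m}\int_{Y_j}(W_j-W_{j+1})\,dy\le\frac{C\delta}{kr^2}\sum_{j<m}|E_j|.\qedhere
\]
\end{proof}

\begin{lemma}\label{osc}
There is $c_0\in(0,1)$, depending only on $\cK$, such that the oscillation of $u_m$ on every ball of radius $r$ is at most $(1-c_0)\delta$.
\end{lemma}
\begin{proof}
This is clear if $u_m>\delta/4$ on the ball. Otherwise we apply Lemma \ref{abp} at a point $x_0$ of the ball. Since each $|E_j|\le Cr^{2n}$, there is an index $j\le(1-c)m$ with $|E_j|\ge cr^{2n}$.

If $\delta\ge1/k$, put $\Psi(b)=b$ and $A_i=\Gamma_{\chi_i}$. If $\delta<1/k$, put $\Psi(b)=(e^{kb}-1)/k$ and $A_i=B_{\chi_i}$. In both cases $1\le\Psi'\le e^2$ on $[0,\bar\delta]$, and $U_i=\Psi(u_i)$ satisfies
\[
U_{i+1}\le A_iU_i+C\delta/k.
\]
In the first case this is Lemma \ref{step} (2). In the second it follows from Lemma \ref{step} (1) and $e^{k'u_i}\le e^{ku_i}+C\delta$.

The operators $A_i$ preserve order and constants. Induction and Lemma \ref{clt}, started at the index $j$, therefore give
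\[
U_m\le Q_{j\tau,m\tau}U_j+C\delta(k^{-1/15}+r^2).
\]
Now $U_j\le\Psi(\bar\delta)$ on $X$, and $U_j\le\Psi(\bar\delta)-\delta/4$ on $E_j$. The elapsed time $(m-j)\tau$ is comparable to $r^2$. So (H3) gives $Q_{j\tau,m\tau}U_j\le\Psi(\bar\delta)-c\delta$ on the ball. For small $r_0$ it follows that $0\le u_m\le\bar\delta-c'\delta\le(1-c_0)\delta$ there.
\end{proof}

\subsection{The smoothing estimate}
\begin{theorem}\label{smooth}
Let $\cK$ be bounded and $0<t_0<T$. There are $\delta_*>0$, $k_0$ and a bounded set $\cK'$ with the following property. Let $k\ge k_0$, let $\phi\in\cK$, and let $\psi$ be a continuous weight with $\|\psi-\phi\|\le\delta_*$. Then, for $t_0\le m\tau\le T$, we have $\cT^m\psi\in\cK'$ and
\[
\|\cT^m\psi-\cF_{m\tau}\phi\|_{C^l}\le C_l\big(\|\psi-\phi\|+k^{-2}\big).
\]
\end{theorem}
\begin{proof}
For each small $r$, choose a partition of unity $(\vartheta_\nu)$ subordinate to balls $V_\nu$ of radius $r$, with $\sum_\nu|\nabla^l\vartheta_\nu|\le C_lr^{-l}$. If $0\le u\le2\delta$ and $r=1/|\log\delta|$, then
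\[
I_ru:=\sum_\nu\vartheta_\nu\inf_{V_\nu}u
\]
has $C^l$-norm at most $C_l\delta|\log\delta|^l$. Hence $I_ru\in\delta^{1/2}\mathcal P$, for a bounded set $\mathcal P\subset C^\infty(X)$ which depends only on the reference metric.

Apply Proposition \ref{kick} (1) to $\mathcal P$ and to $\cK+[-1,1]$. We get a number $\varepsilon$ and a bounded set $\cK_1$. Let $r_0$ and $c_0$ be the constants of Lemma \ref{osc} for $\cK_1$. Put
\[
\delta_i=2\delta_*(1-c_0)^i,\qquad r_i=1/|\log\delta_i|,\qquad m_i=\lceil kr_i^2\rceil.
\]
We choose $\delta_*$ so small that $r_i\le r_0$ and $\delta_i\le r_i^3$ for all $i\ge1$, and that
\[
\sum_{i\ge1}\delta_i^{1/2}\le\varepsilon,\qquad\sum_{i\ge1}r_i^2\le t_0/10.
\]
Keeping these sequences fixed, we then decrease $\delta_*$ to $\delta_1/2$.

Let $\psi_j=\cT^j\psi$. We construct a sequence $\chi_j$ in stages $i=1,2,\dots$, starting from $\chi_0=\phi-\delta_*$, so that $0\le\psi_j-\chi_j\le\delta_i$ at the beginning of stage $i$. In stage $i$, we apply $\cT$ to both weights $m_i$ times. If $u$ is the resulting difference, we then add $I_{r_i}u$ to the last $\chi_j$. Proposition \ref{kick} (1), applied with the modifications made so far, shows that the $\chi_j$ stay in $\cK_1$ throughout the stage. So Lemma \ref{osc} applies as long as $r_i\ge k^{-1/4}$. It gives $0\le u-I_{r_i}u\le\delta_{i+1}$, as required.

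We stop at the first $i$ with $r_i<k^{-1/4}$, that is, with $\delta_i<\exp(-k^{1/4})$. There are $O(k^{1/4})$ stages, so for large $k$ they take a total time $\tau\sum m_i<t_0/4$. We continue $\chi_j$ as an orbit, which remains in $\cK_1$. By \eqref{mono}, $\|\psi_j-\chi_j\|\le C\exp(-k^{1/4})$ from then on. Lemma \ref{inverse} shows that the $\psi_j$ with $t_0/2\le j\tau\le T$ lie in a bounded set $\cK'$.

For the estimate, let $j=\lceil t_0/(2\tau)\rceil$. By \eqref{mono} and Proposition \ref{kick} (2),
\begin{gather*}
\|\psi_j-\cF_{j\tau}\phi\|\le C(\|\psi-\phi\|+k^{-2}),\\
\|\psi_m-\cF_{(m-j)\tau}\psi_j\|_{C^l}\le C_lk^{-2}.
\end{gather*}
The difference of the flows starting at $\psi_j$ and at $\cF_{j\tau}\phi$ solves a linear uniformly parabolic equation, with coefficients bounded in every $C^l$. After a time $(m-j)\tau\ge t_0/3$, its $C^l$-norm is at most a constant times its initial sup norm. This completes the proof.
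\end{proof}

Letting $k\to\infty$, we see that for $\psi\in\cH$ the theorem also holds with $\cF_t\psi$ in place of $\cT^m\psi$, and without the term $k^{-2}$.

\section{Proofs of the main theorems}
From now on, weights and functions are taken modulo constants, with the norm $[u]:=\max u-\min u$. By \eqref{mono}, $[\cT\phi-\cT\psi]\le a[\phi-\psi]$.

\subsection{Linearization at a soliton}
In $({\bf S}_-)$, the group $\Aut(X)$ acts on weights and commutes with $\cT$ and $\cF_t$. Fix a soliton weight $\phi_*$, chosen to be K\"ahler-Einstein if possible, so that $\cF_t\phi_*=\exp(t\xi)^*\phi_*$. Let $G_0$ be the identity component of its group of holomorphic isometries and $G\subset\Aut(X)$ the complexification of $G_0$. Put $\mathfrak p=J\,\mathrm{Lie}(G_0)$, and let $\mathfrak z\subset\mathfrak p$ be the subspace fixed by $G_0$. The elements of $\mathfrak z$ commute with $G$.

Up to a fixed factor, each $\zeta\in\mathfrak p$ is the gradient of $\theta_\zeta:=\frac d{ds}\big|_{s=0}\exp(s\zeta)^*\phi_*$. The soliton field lies in $\mathfrak z$, and $\theta_\xi=h(\phi_*)$. At a zero of $\zeta$, the function $\exp(\zeta)^*\phi-\phi$ is independent of the weight $\phi$ and equals $\theta_\zeta$. Looking at the extrema of $\theta_\zeta$, we get
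\begin{equation}\label{move}
[\exp(\zeta)^*\phi-\phi]\ge[\theta_\zeta]\ge c|\zeta|\qquad(\zeta\in\mathfrak p).
\end{equation}
In $({\bf S}_0)$ and $({\bf S}_+)$, we let $\phi_*$ be the K\"ahler-Einstein weight and put $\xi=0$, $G=G_0=\{1\}$ and $\mathfrak p=\mathfrak z=0$.

The linearization of the modified flow $\exp(-t\xi)^*\cF_t$ at $\phi_*$ is $e^{t\mathcal A}$, where $\mathcal A=\Delta_{\phi_*}-\sigma-\xi$. This operator is self-adjoint with respect to $\mu(\phi_*)$, and
\[
-\int_Xu\,\mathcal Au\;\mu(\phi_*)=\int_X(|\bar\partial u|^2+\sigma u^2)\,\mu(\phi_*).
\]
For real $u$ of mean zero the right side is nonnegative, and it vanishes exactly when $u=\theta_\zeta$ with $\zeta\in\mathfrak p$. This is obvious for $\sigma\ge0$, and for $\sigma=-1$ it is Futaki's weighted Poincar\'e inequality \cite[Section 2.4]{Fut88}. Let $\pi$ be the orthogonal projection onto $\{\theta_\zeta\}$. By the spectral gap and parabolic smoothing, $e^{t\mathcal A}$ is bounded for the norm $[\,\cdot\,]$ uniformly in $t\ge0$, and it decays exponentially on $\ker\pi$.

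For an integer $T\ge1$, put $T_k=Tk\tau$, $T_\infty=T$ and
\[
\Phi_k=\exp(-T_k\xi)^*\cT^{Tk},\qquad\Phi_\infty=\exp(-T\xi)^*\cF_T,\qquad\Lambda=e^{T\mathcal A}.
\]
The maps $\Phi_k$ commute with $G$, and $[\Phi_k\phi-\Phi_k\psi]\le e^T[\phi-\psi]$. By Proposition \ref{kick}, $\Phi_k\phi_*=\phi_*+O(k^{-2})$.

\begin{lemma}\label{lin}
For $\phi,\psi$ in a bounded set and large $k\le\infty$,
\begin{multline*}
[\Phi_k\phi-\Phi_k\psi-\Lambda(\phi-\psi)]\\
\le C\big(k^{-1/15}+[\phi-\phi_*]^{1/2}+[\psi-\phi_*]^{1/2}\big)[\phi-\psi].
\end{multline*}
\end{lemma}
\begin{proof}
Let $\chi_0$ lie on the segment from $\psi$ to $\phi$. Its orbit stays in a bounded set for $Tk$ steps. The differential of $\cT^{Tk}$ at $\chi_0$ is $a^{Tk}B_{\chi_{Tk-1}}\cdots B_{\chi_0}$. By Lemma \ref{clt}, it is within $Ck^{-1/15}$ of $e^{-\sigma T_k}Q_{0,T_k}$ in operator norm.

By \eqref{mono}, Proposition \ref{kick} and interpolation, the path $\chi(t)$ is within $C([\chi_0-\phi_*]+k^{-1})^{1/2}$ of $\exp(t\xi)^*\phi_*$ in $C^4$. The solution operators at time $T_k$ for these two paths then differ in operator norm by at most a multiple of this quantity. This follows from Duhamel's formula: on the first half of the time interval we integrate by parts twice against the smooth heat kernel, and on the second half we use (H1).

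For the path $\exp(t\xi)^*\phi_*$, we have
\[
e^{-\sigma T_k}\exp(-T_k\xi)^*Q_{0,T_k}=e^{T_k\mathcal A}=\Lambda+O(k^{-1}).
\]
Integration along the segment proves the lemma for finite $k$. The case $k=\infty$ follows by passing to the limit.
\end{proof}

\subsection{The iteration near a soliton}
\begin{proposition}\label{local}
For a suitable $T$ there is $\varepsilon>0$ with the following property. For all large $k\le\infty$ there are a $G_0$-invariant weight $\phi_{*,k}$ in a fixed bounded set and a vector field $\xi_k\in\mathfrak z$ such that:
\begin{enumerate}
\item $[\phi_{*,k}-\phi_*]+|\xi_k-\xi|\le Ck^{-2}$.
\item The map $\widehat\Phi_k:=\exp(-T_k(\xi_k-\xi))^*\Phi_k$ fixes $\phi_{*,k}$. If $\phi\in\cH$ and $d:=[\phi-\phi_{*,k}]\le\varepsilon$, then there is $g\in G$, within distance $Cd$ of the identity, such that
\[
[\widehat\Phi_k^j\phi-g^*\phi_{*,k}]\le C2^{-j}d\qquad(j\ge0).
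\]
\item $\cT\phi_{*,k}=\exp(\tau\xi_k)^*\phi_{*,k}$ when $k<\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
The derivative of $\zeta\mapsto\pi(\exp(-\zeta)^*\phi_*-\phi_*)$ at $0$ is the isomorphism $\zeta\mapsto-\theta_\zeta$. By the implicit function theorem, for $\phi$ in a $C^1$-neighborhood $\mathcal N$ of $\phi_*$ there is a unique small $\zeta(\phi)\in\mathfrak p$ such that
\[
R\phi:=\exp(-\zeta(\phi))^*\phi\in\phi_*+\ker\pi.
\]
The maps $\zeta$ and $R$ are $G_0$-equivariant, and
\begin{equation}\label{slice}
|\zeta(\phi)-\zeta(\psi)|+[R\phi-R\psi]\le C_0[\phi-\psi]\qquad(\phi,\psi\in\mathcal N).
\end{equation}
We fix $T$ so that $\Lambda$ has norm at most $1/(4C_0)$ on $\ker\pi$.

By Theorem \ref{smooth}, all weights with $[\phi-\phi_*]$ sufficiently small are sent by $\Phi_k$ into a bounded set independent of $k$. By interpolation they are sent into $\mathcal N$. So $\Theta_k:=R\circ\Phi_k$ is defined on them, and takes its values in a fixed closed $G_0$-invariant bounded set $\cK\ni\phi_*$. Consider the compact set
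\[
Z=\{\phi\in\cK:\ \pi(\phi-\phi_*)=0,\ [\phi-\phi_*]\le\varepsilon_1\}.
\]
For small $\varepsilon_1$ and large $k$, Lemma \ref{lin} and \eqref{slice} show that $\Theta_k$ is $\frac12$-Lipschitz on $Z$. Since $[\Theta_k\phi_*-\phi_*]\le Ck^{-2}$, it maps $Z$ to itself. It has a unique fixed point $\phi_{*,k}\in Z$, and $[\phi_{*,k}-\phi_*]\le Ck^{-2}$. By uniqueness this point is $G_0$-invariant. Hence $\zeta_k:=\zeta(\Phi_k\phi_{*,k})$ lies in $\mathfrak z$, and $|\zeta_k|\le Ck^{-2}$. With $\xi_k:=\xi+\zeta_k/T_k$, we get (1) and $\widehat\Phi_k\phi_{*,k}=\phi_{*,k}$.

For (2), put $\psi_j=\Theta_k^j\phi$. If $\varepsilon$ is small, then $\psi_1\in Z$, so $[\psi_j-\phi_{*,k}]\le C2^{-j}d$. As $\zeta_k$ is central,
\[
\widehat\Phi_k\psi_j=\exp\big(\zeta(\Phi_k\psi_j)-\zeta_k\big)^*\psi_{j+1},\qquad|\zeta(\Phi_k\psi_j)-\zeta_k|\le C2^{-j}d.
\]
Since $\widehat\Phi_k$ commutes with $G$, we have $\widehat\Phi_k^j\phi=g_j^*\psi_j$, where $g_j$ is the product of the first $j$ of these exponentials. The $g_j$ converge to some $g\in G$, with $\mathrm{dist}(g_j,g)\le C2^{-j}d$. This proves (2).

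For (3), the weight $\psi=\exp(-\tau\xi_k)^*\cT\phi_{*,k}$ is $G_0$-invariant and fixed by $\widehat\Phi_k$, and it tends smoothly to $\phi_*$ as $k\to\infty$. Then $R\psi$ is also fixed by $\widehat\Phi_k$, and
\[
\Theta_kR\psi=R\big(\exp(\zeta_k)^*R\psi\big)=R\psi.
\]
So $R\psi\in Z$, and $R\psi=\phi_{*,k}$. Thus $\cT\phi_{*,k}=\exp(\tau\xi_k+\zeta(\psi))^*\phi_{*,k}$ with $\zeta(\psi)\in\mathfrak z$. Iterating $Tk$ times shows that $\exp(Tk\,\zeta(\psi))$ fixes $\phi_{*,k}$. By \eqref{move}, $\zeta(\psi)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put $\tilde\phi_t=\exp(-t\xi)^*\cF_t\phi_0$. In $({\bf S}_-)$ we are free to pull $\phi_0$ back by an automorphism, since this only conjugates the vector fields in the statement. By the convergence results quoted after \eqref{krf}, we can thus arrange that $[\tilde\phi_t-\phi_*]\le\varepsilon$ at some time. We apply Proposition \ref{local} (2) with $k=\infty$, and pull back once more by an element of $G$. Together with Theorem \ref{smooth} for the flow, this gives
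\begin{equation}\label{expconv}
\|\tilde\phi_t-\phi_*\|_{C^l}\le C_le^{-ct}.
\end{equation}
For $m\le Tk$, the estimate \eqref{mainest} follows from Proposition \ref{kick} (2) and Proposition \ref{local} (1). For $m\ge Tk$, it is the case $\psi=\phi_0$ of the next proposition.

\begin{proposition}\label{track}
Assume \eqref{expconv}. Let $\psi$ be a continuous weight such that $\beta:=[\psi-\phi_0]+k^{-2}$ is sufficiently small. Then, for all $m\ge Tk$ and $t=m\tau$,
\[
\|\exp(-t\xi_k)^*\cT^m\psi-\tilde\phi_t\|_{C^l}\le C_l\beta.
\]
\end{proposition}
\begin{proof}
Put $x_j=\tilde\phi_{jT_k}$ and $y_j=\widehat\Phi_k^j\psi$. We first show that $[y_j-x_j]\le C\beta$ for all $j$. The error made in one block of $Tk$ steps is
\[
D(\phi):=\widehat\Phi_k\phi-\exp(-T_k\xi)^*\cF_{T_k}\phi.
\]
On a bounded set, Proposition \ref{kick} (2) gives
\[
D(\phi)=\exp(-T_k\xi)^*\big(\tau^2\eta_2(T_k;\phi)-T_k\,\mathcal L_{\xi_k-\xi}\cF_{T_k}\phi\big)+O(k^{-3}),
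\]
where $\mathcal L$ is the Lie derivative. Hence $D=O(k^{-2})$, and by \eqref{expconv},
\begin{equation}\label{defect}
[D(x_j)-D(\phi_*)]\le Ck^{-2}(e^{-cj}+k^{-1}).
\end{equation}
To cancel the persistent error $D(\phi_*)$, we set $e_j=(y_j-x_j)-(\phi_{*,k}-\phi_*)$. Then $[e_0]+[e_1]\le C\beta$, and
\[
e_{j+1}=(\widehat\Phi_ky_j-\widehat\Phi_kx_j)-(\widehat\Phi_k\phi_{*,k}-\widehat\Phi_k\phi_*)+D(x_j)-D(\phi_*).
\]
Lemma \ref{lin} also holds for $\widehat\Phi_k$, because $|\xi_k-\xi|\le Ck^{-2}$ and $\Lambda$ is bounded from $C^0$ to $C^1$. Suppose that $j\ge1$ and $[e_i]\le\beta^{1/2}$ for all $i\le j$. Theorem \ref{smooth}, applied to $x_{j-1}$ and $y_{j-1}$, places $y_j$ in a fixed bounded set. Lemma \ref{lin} and \eqref{defect} then give
\begin{equation}\label{gron}
[e_{j+1}-\Lambda e_j]\le C(e^{-cj}+\beta^{1/30})\big([e_j]+\beta\big).
\end{equation}

Choose $j_*=O(|\log\beta|)$ such that $[x_j-\phi_*]\le\beta$ for $j\ge j_*$. The sum of $e^{-cj}+\beta^{1/30}$ over $j\le j_*$ is bounded independently of $\beta$, and the powers of $\Lambda$ are uniformly bounded. So \eqref{gron} and the discrete Gronwall inequality give $[e_j]\le C\beta$ for $j\le j_*$. For small $\beta$ this is less than $\beta^{1/2}$, which closes the induction. In particular $[y_{j_*}-\phi_{*,k}]\le C\beta$. By Proposition \ref{local}, $[y_j-\phi_*]\le C\beta$ for all $j\ge j_*$. Thus $[y_j-x_j]\le C\beta$ for every $j$.

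Finally, write $m=jTk+m'$ with $Tk\le m'<2Tk$. Then
\[
\exp(-t\xi_k)^*\cT^m\psi=\exp(-m'\tau\xi_k)^*\cT^{m'}y_j,\qquad\tilde\phi_t=\exp(-m'\tau\xi)^*\cF_{m'\tau}x_j.
\]
The $x_j$ lie in a bounded set, so Theorem \ref{smooth} and Proposition \ref{local} (1) give the assertion.
\end{proof}

The statements on the vanishing of $\xi$ and $\xi_k$ hold by construction. This completes the proof of Theorem \ref{main}. \qed

\subsection{Proof of Theorem \ref{drift}}
Now $\xi=0$. Since $\phi_{*,k}$ is $G_0$-invariant, it has an orthonormal basis $(s_i)$ with $\exp(\zeta)^*s_i=e^{\lambda_i(\zeta)/2}s_i$ for $\zeta\in\mathfrak z$. The $\lambda_i$ are real linear forms of norm $O(k)$, and $\sum\lambda_i=2\Fut_k$ on $\mathfrak z$.

Write $\phi=\phi_{*,k}$ and $\theta=\mathcal L_\zeta\phi$. Pulling back by $\exp(s\zeta)$ does not change the total masses of $e^{-\phi}$ and $|s_i|^2e^{-(k+1)\phi}$. Differentiation at $s=0$ gives
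\[
\int_X\theta e^{-\phi}=0,\qquad\lambda_i(\zeta)=(k+1)\int_X\theta|s_i|^2e^{-(k+1)\phi}.
\]
By Proposition \ref{local} (3), $\sum e^{-\tau\lambda_i(\xi_k)}|s_i|^2$ is a constant multiple of $e^{k\phi}$. Therefore
\begin{equation}\label{weights}
\sum_i\lambda_i(\zeta)e^{-\tau\lambda_i(\xi_k)}=0\qquad(\zeta\in\mathfrak z).
\end{equation}
By the equivariant Riemann-Roch formula, $k^{-2}N_k^{-1}\sum\lambda_i(\zeta)\lambda_i(\zeta')$ converges to the inner product $\langle\zeta,\zeta'\rangle=\int\theta_\zeta\theta_{\zeta'}\MA(\phi_*)$. As $\xi_k\to0$, \eqref{weights} yields
\[
2\Fut_k(\zeta)=\sum_i\lambda_i(\zeta)\big(1-e^{-\tau\lambda_i(\xi_k)}\big)=kN_k\big(\langle\zeta,\xi_k\rangle+o(|\zeta||\xi_k|)\big).
\]
By Matsushima's theorem, $G$ is the identity component of $\Aut(X)$. Hence the character $\Fut_k$ is determined by its restriction to $\mathfrak z$. In case (1) we get $\xi_k=0$ for large $k$, and \eqref{plain} follows. In case (2) we get $k^p\xi_k\to v\ne0$, and $p\ge2$ because $\xi_k=O(k^{-2})$.

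In case (2), let $k\to\infty$ and $t=m\tau\to\infty$. By Theorem \ref{main}, $\exp(-t\xi_k)^*\phi_k^{(m)}\to\phi_*$ smoothly. If $s<\infty$, then $t\xi_k\to sv$. So $\omega_k^{(m)}\to\exp(sv)^*\omega_*$, and \eqref{move} shows that this differs from $\omega_*$ when $s>0$. If $s=\infty$, then \eqref{move} gives
\[
[\phi_k^{(m)}-\phi_*]\ge ct|\xi_k|-o(1)\longrightarrow\infty.
\]
By Green's formula, $\|\omega_k^{(m)}\|_{C^0}\to\infty$.

It remains to check the example of \cite{NP11,OSY12}. Let $Y=(\mathbb P^1)^3\times\mathbb P^3$ and $M=\mathcal O(-1,-1,-1,2)$. Then $X=\mathbb P(\mathcal O\oplus M)$ is a toric Fano manifold of dimension seven, and
\[
H^0(X,-kK_X)=\bigoplus_{j=-k}^kH^0(Y,-kK_Y+jM).
\]
The fiberwise $\mathbb C^*$-action, suitably oriented, has weight $j$ on the $j$-th summand. With $b=2k+1$, this summand has dimension
\[
(b-j)^3\binom{4k+2j+3}{3}=\tfrac43(b^2-j^2)^3-\tfrac13(b-j)^2(b^2-j^2).
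\]
The total weight is therefore
\[
\frac{2b}3\sum_{j=-k}^kj^2(b^2-j^2),
\]
a polynomial of degree $6$ in $k$. The torus of $X$ is generated by this $\mathbb C^*$ and a maximal torus of $SL_2^3\times SL_4$, and $\Fut_k$ vanishes on the latter group since it is semisimple. The classical Futaki invariant is a multiple of the coefficient of $k^8$ in $\Fut_k$, so it vanishes. By \cite{WZ04}, a toric Fano manifold with vanishing Futaki invariant is K\"ahler-Einstein. Hence $X$ is in case (2), with $p=8-6=2$. \qed

\subsection{Proof of Theorem \ref{rough}}
In the first paragraph we keep track of additive constants. The sub-mean value inequality on small balls gives $\cT\phi_0\le\phi_0+o(1)$ uniformly. Since $\cT\phi_0$ is plurisubharmonic, $\cT\phi_0\le P\phi_0+o(1)$. Given $\varepsilon>0$, choose $\chi\in\cH$ with $P\phi_0-\varepsilon\le\chi\le P\phi_0$. Then $\cT\phi_0\ge\cT\chi=\chi+o(1)$, so $\|\cT\phi_0-\cT\chi\|\le\varepsilon+o(1)$. We compare the two orbits by \eqref{mono}, apply Proposition \ref{kick} to $\chi$, and let $\varepsilon\to0$. This gives $\|\phi_k^{(m)}-\phi_{m\tau}\|\to0$, uniformly for $m\ge1$ with $m\tau$ bounded. By Theorem \ref{smooth}, the convergence holds in every $C^l$ when $m\tau$ lies in a compact subset of $(0,\infty)$.

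For later times, we apply Proposition \ref{track} to the flow starting at $\phi_1\in\cH$, normalized as in \eqref{expconv}, and to $\psi=\phi_k^{(k)}$. Here $\beta\to0$. Shifting time by $k\tau=1+O(k^{-1})$ instead of $1$ causes an error $O(k^{-1})$, because $\partial_t\tilde\phi_t$ is bounded in every $C^l$. \qed

\subsection{Sharpness}\label{sharp}
\noindent{\it The exponent.} In $({\bf S}_0)$, let $\phi_0$ be Ricci-flat, so that the flow is stationary. Lu's formula for the third Bergman coefficient \cite{Lu00} gives $F_3(\phi_0)=\frac1{24}|\mathrm{Rm}|^2+\mathrm{const}$. Equation \eqref{corr} becomes $\partial_t\eta_2=\Delta\eta_2+F_3(\phi_0)$. If $|\mathrm{Rm}|$ is not constant, an expansion in eigenfunctions shows that $\eta_2(t)$ is not constant for any $t>0$. The error then has exact order $k^{-2}$, and no change of the time step can improve it.

This happens on some polarized K3 surfaces. Indeed, at unit volume $\int|\mathrm{Rm}|^2$ is a topological constant. On the other hand, a smooth rational curve of area $A$ forces $\sup|\mathrm{Rm}|\ge c/A$, by the Gauss equation and the Gauss-Bonnet theorem. A projective Kummer surface has polarizations for which $A$ is arbitrarily small at unit volume.

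\smallskip
\noindent{\it The time step.} For bounded $t=m/k$, Proposition \ref{kick} (2) gives
\[
\omega_k^{(m)}-\omega_t=\frac{\sigma t}{2k}\,\partial_t\omega_t+O(k^{-2}).
\]
So in $({\bf S}_\pm)$ the time step $1/k$ gives only first-order convergence, unless the flow is stationary.

\smallskip
\noindent{\it The soliton hypothesis.} Let $X$ be Fano. Suppose that there are automorphisms $g_{k,m}$ such that the weights $g_{k,m}^*\phi_k^{(m)}$, for all large $k$ and all $m$, lie in a bounded set modulo constants. Fix $t$ and let $m/k\to t$. Since $\omega_k^{(m)}\to\omega_t$, the maps $g_{k,m}$ are uniformly bi-Lipschitz, and a subsequence converges to an automorphism $g_t$. The weights $g_t^*\phi_t$ again lie in a bounded set, so $g_{t_i}^*\omega_{t_i}$ converges smoothly to a K\"ahler metric for some $t_i\to\infty$. Perelman's entropy is continuous, invariant under diffeomorphisms, and monotone along the flow \cite{Per02}. It is therefore constant along the flow starting at this limit. Hence the limit is a K\"ahler-Ricci soliton on $X$.

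\end{document}
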